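\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\feig}{\mathrm{Feig}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\hypd}{\dim_{\mathrm{hyp}}}
\newcommand{\eps}{\varepsilon}

\title{A universal lower bound on the dimension of period-doubling Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Julia set of the Feigenbaum polynomial has hyperbolic dimension greater than $1.71$. The previous bound, due to Dudko, Gorbovickis and Tucker, was $1.49781$. The new bound holds throughout the hybrid class of this polynomial and for all nearby quadratic polynomials. It comes from a general inequality that turns a finite weighted graph into a lower bound on the dimension of the Julia set of the renormalization fixed point. We also show that the supremum of the bounds obtainable in this way is exactly that dimension.
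\end{abstract}
\maketitle

\section{Introduction}

The size of a Julia set is hardest to estimate when a critical point is strongly recurrent. The classical example is the Feigenbaum polynomial. Write $p_c(z)=z^2+c$, let $J_c$ be the Julia set of $p_c$, and let $c_\feig=-1.401155\ldots$ be the accumulation point of the first real cascade of period doublings.

A \emph{hyperbolic set} of a holomorphic map $f$ is a compact forward invariant set on which some iterate of $f$ is expanding. The supremum of the Hausdorff dimensions of such sets is denoted by $\hypd(J(f))$. It does not exceed $\hd(J(f))$.

M.~Shishikura \cite{Sh} found complex parameters with $\hd(J_c)=2$. Much less is known on the real line, where G.~Levin and M.~Zinsmeister \cite{LZ} produced parameters with $\hd(J_c)>4/3$. By the work of A.~Dudko and S.~Sutherland \cite{DS} and of A.~Avila and M.~Lyubich \cite{AL}, the Hausdorff and hyperbolic dimensions of $J_{c_\feig}$ agree and are smaller than $2$. A.~Dudko, I.~Gorbovickis and W.~Tucker \cite{DGT} proved that this common value exceeds $1.49781$, by bounding the spectral radius of a matrix with $2^{29}$ nonzero entries. To our knowledge, no larger bound has been established for this or any other real parameter. Our main result is the following.

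\begin{theorem}\label{t:main}
The Julia set of the Feigenbaum polynomial satisfies $\hypd(J_{c_\feig})>1.71$.
\end{theorem}

We work with the fixed point $F$ of the period-doubling renormalization, so the bound is universal.

\begin{theorem}\label{t:universal}
Every quadratic-like map $f$ hybrid equivalent to $p_{c_\feig}$ satisfies $\hypd(J(f))>1.71$. If an iterate of $p_{c_0}$ has such a quadratic-like restriction, then $\hypd(J_c)>1.71$ for all $c$ in a complex neighborhood of $c_0$.
\end{theorem}

In particular, there are real hyperbolic parameters with $\hd(J_c)>1.71$.

The best constant for the whole hybrid class is $\hypd(J(F))=\hd(J(F))$. We do not determine its value, but Theorem~\ref{t:sharp} shows that our method approaches it arbitrarily closely. We prove no new upper bound, and we do not decide whether $J_{c_\feig}$ and $J(F)$ have the same dimension.

The paper has two parts. Sections~\ref{s:bounds} and~\ref{s:proof} develop the general method. Inverse branches of $F$ at all renormalization levels are coded by words in two letters, with one forbidden word. We put a Markov measure on these words and control its Lyapunov exponent by coefficient estimates for univalent functions. Sections~\ref{s:graph} and~\ref{s:num} apply the method to a graph with $20$ vertices. This takes $38$ evaluations of $F^{-1}$, all listed below. They rely on O.~Lanford's rigorous approximation of $F$ \cite{La}.

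Several ingredients come from earlier work. The structure of $F^{-1}$ is due to H.~Epstein \cite{Ep}, and the associated tiles to X.~Buff \cite{Bu}. Our coding inverts the accelerated iteration of A.~Dudko and M.~Yampolsky \cite{DY}. Induced maps and their drift across renormalization levels were used by G.~Levin and G.~\'Swi\k{a}tek \cite{LS1,LS2} for critical points of high order. The fact that $F$ minimizes the dimension in its hybrid class is from \cite{AL}. The bound of \cite{DGT} adapts C.~McMullen's eigenvalue algorithm \cite{Mc2} and takes the worst derivative on each tile. We use averages instead, which makes the first-order distortion terms cancel.

\section{Lower bounds from weighted graphs}\label{s:bounds}

\subsection{The renormalization fixed point}

Let $\HH$ be the upper half-plane and $Q$ the open first quadrant. For an open interval $I\subset\R$ put $\Omega(I)=\C\setminus(\R\setminus I)$. We use the following known facts.

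\smallskip
\noindent\textbf{(F1)} (\cite{Ep}; see \cite[\S2.2]{DS}.) The map $F$ is real and even, $F(0)=1$, and
\[
F(F(\lambda z))=-\lambda F(z),\qquad \lambda=-F(1)=0.39953528\ldots
\]
We have $F(z)=H(z^2)$, where $U=H^{-1}$ is univalent on $\Omega=\Omega((-\lambda^{-1},\lambda^{-2}))$ and $U(1)=0$. With $W=\{z\colon z^2\in U(\Omega)\}$, the map $F\colon W\to\Omega$ is quadratic-like. In particular, $W\Subset\Omega$.

\smallskip
\noindent\textbf{(F2)} (\cite[\S4 and Table 1]{La}.) On $|\xi|\le1.5$, the function $H(\xi)$ is analytic and lies within $10^{-6}$ of
\begin{align*}
1&-1.5276329970\,\xi+0.1048151948\,\xi^2+0.0267056705\,\xi^3-0.0035274097\,\xi^4\\
&+10^{-6}\,(81.6010\,\xi^5+25.2851\,\xi^6-2.5563\,\xi^7-0.0965\,\xi^8+0.0282\,\xi^9).
\end{align*}

\noindent\textbf{(F3)} (\cite[Theorem C]{AL}.) For every nonreal $z$, the critical exponent of the Poincar\'e series
\[
\Xi_\delta(z)=\sum_{n\ge0}\ \sum_{F^n(\zeta)=z}|(F^n)'(\zeta)|^{-\delta}
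\]
equals $\hypd(J(F))$.

\smallskip
\noindent\textbf{(F4)} (Sullivan and McMullen; see \cite{Mc1,Ly}.) If $f$ is hybrid equivalent to $p_{c_\feig}$, then its successive renormalizations, affinely rescaled, converge to $F$ uniformly on a neighborhood of $J(F)$.

\subsection{Words and inverse branches}

The map $U$ is real and univalent with $U'(1)<0$, so it sends the lower half-plane into $\HH$. For $\zeta\in\HH$ define
\[
u(\zeta)=\sqrt{U(\bar\zeta)}\in Q,\qquad \psi(\zeta)=u(\zeta)/\lambda,\qquad \sigma(\zeta)=\lambda\zeta .
\]
These are injective self-maps of $\HH$, and $F(u(\zeta))=\bar\zeta$. The set $P=u(\HH)\subset W$ is open and bounded. We use the word ``univalent'' and the notation $|g'|$ for antiholomorphic maps as well.

By (F2) and Cauchy's estimate, $\operatorname{Re}H'<-1$ on $|\xi|<1.45$. So $H$ is univalent there and maps the upper half of this disk into the lower half-plane. The identity $U\circ H=\mathrm{id}$ therefore continues from the origin to the half-disk, which gives
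\begin{equation}\label{e:branch}
\overline{F(z)}\in\HH\quad\text{and}\quad u\bigl(\overline{F(z)}\bigr)=z\qquad\text{for } z\in Q,\ |z|^2<1.45 .
\end{equation}

A \emph{word} $g$ in the letters $\sigma,\psi$ defines a univalent self-map of $\HH$, also denoted by $g$. \emph{Letters are applied from left to right}, so the word $\sigma\psi$ is the map $\psi\circ\sigma$. The \emph{level} $\ell(g)$ is the number of letters $\psi$ minus the number of letters $\sigma$. Put
\[
\Delta_g(w)=\lambda^{-\ell(g)}\,|g'(w)|^{-1}.
\]
Then $\Delta_{g_1g_2}(w)=\Delta_{g_1}(w)\Delta_{g_2}(g_1(w))$, with $\Delta_\sigma=1$ and $\Delta_\psi(w)=|F'(\lambda\psi(w))|$.

A word is \emph{admissible} if it does not contain the block $\sigma\sigma\psi\sigma\psi\psi$.

\subsection{Construction of a lower bound}

\begin{definition}\label{d:scheme}
A \emph{scheme} is a finite strongly connected directed graph with a root vertex and the following data. Each edge $e$ carries a nonempty word $g_e$ and a weight $f_e>0$. Each vertex $v$ carries a point $w_v\in\HH$ and a simply connected domain $\Omega_v$ with $\HH\subset\Omega_v\subsetneq\C$. Identifying a path with the concatenation of its words, we require:
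\begin{enumerate}
\item at each vertex $v$, the incoming weights and the outgoing weights have the same sum $f_v$;
\item for two different edges leaving the same vertex, neither word is a prefix of the other;
\item $\sigma\sigma\gamma$ is admissible for every path $\gamma$ starting at the root;
\item $\sum_e f_e\,\ell(g_e)>0$;
\item every path starting at $v$ extends to a univalent map on $\Omega_v$.
\end{enumerate}
\end{definition}

Let $s(e)$ be the initial vertex of $e$, and put $q_e=g_e(w_{s(e)})$. Define
\[
h=\sum_e f_e\log\frac{f_{s(e)}}{f_e},\qquad \chi=\sum_e f_e\log\Delta_{g_e}(w_{s(e)}).
\]
Let $\varphi_v$ map $\Omega_v$ conformally onto the unit disk, with $\varphi_v(w_v)=0$. For the edges $e$ that end at $v$ put $z_e=\varphi_v(q_e)$. Summing over these edges, set
\[
M_k=\sum f_ez_e^k,\qquad R=\sum f_e\frac{|z_e|^4}{1-|z_e|},\qquad B=\sum f_e\log\left|\frac{\varphi_v'(w_v)}{\varphi_v'(q_e)}\right|,
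\]
\begin{equation}\label{e:eps}
\eps_v=4|M_1|+3.11|M_2|+5.44\,(|M_3|+R)+B .
\end{equation}
Finally, let $\eps=\sum_v\eps_v$.

\begin{theorem}\label{t:ineq}
If $\delta>0$ and some scheme satisfies $h>\delta(\chi+\eps)$, then $\hypd(J(F))\ge\delta$.
\end{theorem}

\begin{theorem}\label{t:sharp}
Conversely, if $0<\delta<\hypd(J(F))$, then some scheme satisfies $h>\delta(\chi+\eps)$.
\end{theorem}

\section{The Poincar\'e series over admissible words}\label{s:proof}

This section proves Theorems~\ref{t:ineq} and~\ref{t:sharp}. We begin with the origin of the forbidden block. Let $r(\zeta)=-\bar\zeta$, and let $\tau$ be the map defined by the word $\sigma\sigma\psi\sigma\psi$.

\begin{lemma}\label{l:rel}
On $\HH$ we have $\tau=u\circ r\circ\sigma$ and $\psi\circ\tau=u$. Moreover,
\[
u(P)=\lambda P\subset P,\qquad \psi(P)=P,\qquad \tau(P)\cap\lambda P=\varnothing .
\]
\end{lemma}

\begin{proof}
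Take a small $z\in Q$, and put $\zeta=\overline{F(z)}$ and $y=\overline{F(\lambda z)}$. Then $y\in Q$ is close to $1$, and $\overline{F(y)}=-\lambda\bar\zeta$ by (F1). By \eqref{e:branch}, $u(\zeta)=z$, $u(y)=\lambda z$ and $u(-\lambda\bar\zeta)=y$. Hence
\begin{equation}\label{e:func}
u(u(-\lambda\bar\zeta))=\lambda u(\zeta)
\end{equation}
on an open set, and so on all of $\HH$. Equivalently, $u(\zeta)=\psi(u(-\lambda\bar\zeta))$. Replacing $\zeta$ by $-\lambda\bar\zeta$ gives $u(-\lambda\bar\zeta)=\psi(u(\lambda^2\zeta))=\tau(\zeta)$. This proves both identities.

Equation \eqref{e:func} also gives $u(P)=\lambda P$, whence $\lambda P\subset P$ and $\psi(P)=P$. Finally, $\tau(P)$ and $\lambda P$ are images under the injective map $u$ of subsets of different quadrants.
\end{proof}

Thus the forbidden block and the word $\psi\sigma$ define the same map $u$. The next lemma shows that excluding this block prevents any overcounting. Fix $w_*\in\lambda^2P$.

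\begin{lemma}\label{l:inj}
Among the words $g$ of a given length for which $\sigma\sigma g$ is admissible, the point $g(w_*)$ determines $g$.
\end{lemma}

\begin{proof}
Let $x_0=\lambda^{-2}w_*\in P$, and let $x_k\in P$ be its image under the first $k$ letters of $\sigma\sigma g$. We claim that, for $k\ge1$, the point $x_k$ lies in $\lambda P$ if and only if the $k$-th letter is $\sigma$. Since $\sigma$ and $\psi$ are injective, the claim lets us read the word backwards from its endpoint.

Suppose the claim first fails at $k$. Then $k\ge3$, the $k$-th letter is $\psi$, and $x_k\in\lambda P=\psi(\tau(P))$. So $x_{k-1}\in\tau(P)$, a set disjoint from $\lambda P$. Letter $k-1$ is therefore $\psi$, and $x_{k-2}\in\lambda\psi(\lambda^2P)\subset\lambda P$. Thus letter $k-2$ is $\sigma$, and $x_{k-3}\in\psi(\lambda^2P)$.

The set $\psi(\lambda^2P)$ is disjoint from $\psi(\tau(P))=\lambda P$. Hence letter $k-3$ is $\psi$ and $x_{k-4}\in\lambda^2P$. It follows that letters $k-4$ and $k-5$ are both $\sigma$. All these indices are positive, because a letter $\psi$ has index at least $3$. We have found the forbidden block, a contradiction.
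\end{proof}

\begin{lemma}\label{l:poinc}
Let $L\ge0$ be an integer and $z_0=\lambda^Lw_*$. Let $\mathcal S$ be a set of words of the same length and the same level. Assume that for each $g\in\mathcal S$ the word $\sigma\sigma g$ is admissible and all prefixes of $g$ have level at least $-L$. Then
\[
\sum_{g\in\mathcal S}\Delta_g(w_*)^{-\delta}\le\sum_{z\in\{\pm z_0,\pm\bar z_0\}}\Xi_\delta(z).
\]
\end{lemma}

\begin{proof}
Let $P^*\subset W$ be the union of $P$ and its three images under the symmetries $z\mapsto-z$, $z\mapsto\pm\bar z$. Lemma~\ref{l:rel} gives $\lambda P^*\subset P^*$ and $F(\lambda P^*)\subset P^*$. By (F1) and induction on $j\ge0$,
\[
F^{2^j}(\lambda^jy)=(-\lambda)^jF(y)\qquad(y\in P^*),
\]
where $F$ is applied only at points of $W$.

Let $g_k$ be the prefix of $g$ of length $k$, and put $z_k=\lambda^{L+\ell(g_k)}g_k(w_*)$. If letter $k$ is $\sigma$, then $z_k=z_{k-1}$. If it is $\psi$, write $z_{k-1}=\lambda^jw$ with $w=g_{k-1}(w_*)$ and $j\ge0$. Then $z_k=\lambda^ju(w)$, so $F^{2^j}(z_k)=\pm\bar z_{k-1}$, and the derivative has modulus $|F'(u(w))|=\Delta_\psi(w)$.

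Since $F$ is real and even, some iterate of $F$ sends $\lambda^{L+\ell(g)}g(w_*)$ to one of $\pm z_0,\pm\bar z_0$, with derivative of modulus $\Delta_g(w_*)$. These preimages are distinct by Lemma~\ref{l:inj}.
\end{proof}

Now fix a scheme. Consider the Markov chain that leaves $v$ along the edge $e$ with probability $f_e/f_v$. Its stationary distribution is $f_v/m$, where $m=\sum_vf_v$. Let $V_n(v,w)$ be the expectation of $\log\Delta_\gamma(w)$ over the paths $\gamma$ with $n$ edges that start at $v$.

\begin{lemma}\label{l:lyap}
For all $n\ge0$ we have $\sum_vf_vV_n(v,w_v)\le n(\chi+\eps)$.
\end{lemma}

\begin{proof}
Let $\gamma$ start at $v$. Let $\Phi$ be $\gamma\circ\varphi_v^{-1}$ or its complex conjugate, whichever is holomorphic. It is univalent on the unit disk. Write $\log(\Phi'(z)/\Phi'(0))=\sum_{k\ge1}c_kz^k$. Summing over the edges that end at $v$, we obtain
\[
\sum f_e\log\frac{\Delta_\gamma(q_e)}{\Delta_\gamma(w_v)}=B-\operatorname{Re}\sum_{k\ge1}c_kM_k\le\eps_v ,
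\]
by Lemma~\ref{l:coef} and the inequality $\sum_{k\ge4}|M_k|\le R$. Average this over $\gamma$ and use the Markov property:
\[
\sum_vf_vV_n(v,w_v)=\chi+\sum_v\ \sum_{e\text{ ends at }v}f_eV_{n-1}(v,q_e)\le\chi+\eps+\sum_vf_vV_{n-1}(v,w_v).
\]
Since $V_0=0$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ineq}]
For each vertex $v$ fix a path $\gamma_v$ from the root to $v$. Let $\gamma$ be a random path with $n\ge1$ edges whose initial vertex $v$ has the stationary distribution. Put
\[
\hat\gamma=\gamma_v\gamma,\qquad X=-\log\PP(\gamma)-\delta\log\Delta_{\hat\gamma}(w_*).
\]
Below, $C$ denotes constants independent of $n$, $\gamma$ and $L$.

The Koebe distortion theorem on $\HH$ gives $\log\Delta_{\hat\gamma}(w_*)\le\log\Delta_\gamma(w_v)+C$. Also $\E(-\log\PP(\gamma))\ge nh/m$. By Lemma~\ref{l:lyap},
\[
\E X\ge\kappa n-C,\qquad\text{where }\kappa=\bigl(h-\delta(\chi+\eps)\bigr)/m>0 .
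\]
Every word maps the bounded open set $P$ into itself, so $|\hat\gamma'(w_*)|\le C$ by Cauchy's estimate. Hence $X\le Cn$.

Let $A$ be the event that all prefixes of $\hat\gamma$ have level at least $-L$. By condition (4) and the ergodic theorem, the level tends to $+\infty$ along almost every infinite path. So $\PP(A)\to1$ as $L\to\infty$, uniformly in $n$. We can therefore fix $L$ such that $\PP(A)\ge1/2$ and $\E(X1_A)\ge\kappa n/2$ for all large $n$. Jensen's inequality yields
\[
\sum_{\gamma\in A}\Delta_{\hat\gamma}(w_*)^{-\delta}=\E(e^X1_A)\ge\tfrac12e^{\kappa n/2}.
\]

By condition (2), the word $\hat\gamma$ and the vertex $v$ determine the path $\gamma$. There are $O(n^2)$ possibilities for $v$ and for the length and level of $\hat\gamma$. So the left-hand side in Lemma~\ref{l:poinc} can be made arbitrarily large with $L$ fixed. Thus $\Xi_\delta$ diverges at a nonreal point, and (F3) completes the proof.
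\end{proof}

The converse, and our example, need domains larger than $\HH$. Put
\[
a=F(\lambda)=0.7589\ldots,\qquad I_0=(1,a/\lambda)\supset(1,1.89),\qquad I_2=(-\lambda a,a)\supset(-0.3,0.75).
\]

\begin{lemma}\label{l:ext}
Every admissible word $g$ extends univalently to $\Omega(I_0)$. If $\sigma\sigma g$ is admissible, then $g$ also extends univalently to $\Omega(I_2)$.
\end{lemma}

We postpone the proof to the Appendix.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Choose a hyperbolic set $Y$ of $F$ and a number $\delta'$ with $\delta<\delta'<\hd(Y)$. Cover $Y$ by finitely many small disks. Their pullbacks of order $n$ along orbits in $Y$ cover $Y$, have bounded distortion, and shrink exponentially. For large $n$, the $\delta'$-th powers of their diameters sum to at least $1$. The sum of the $\delta$-th powers therefore grows exponentially. Choosing a nonreal point in each disk and using the real symmetry, we find $z_0\in\HH$ and $\theta>1$ such that
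\[
\sum_{F^n(\zeta)=z_0}|(F^n)'(\zeta)|^{-\delta}\ge\theta^n\qquad\text{for infinitely many }n .
\]

For each such $\zeta$, one of the points $\pm\zeta,\pm\bar\zeta$ is the image of $z_0$ under a composition of $n$ maps, each equal to $u$ or $u\circ r$. By Lemma~\ref{l:rel}, these two maps are the words $\psi\sigma$ and $\sigma\psi\sigma\psi$, both of level $0$. Replace forbidden blocks by $\psi\sigma$ until none is left. This changes neither the map nor the level, and it yields an admissible word of length at most $4n$. By the pigeonhole principle, there are sets $\mathcal S$ of admissible words of level $0$ and equal length for which $\sum_{g\in\mathcal S}|g'(z_0)|^\delta$ is arbitrarily large.

Take a single vertex, with the point $w_*$ and the domain $\Omega(I_2)$. For each $g\in\mathcal S$ attach a loop with the word $\psi\psi\psi\,g\,\sigma\sigma$, which has level $1$. No prefix of the forbidden block, other than the block itself, contains $\psi\psi$. Likewise, no proper suffix contains $\sigma\sigma$. Since the block begins with $\sigma$ and ends with $\psi$, it cannot overlap the connecting word $\sigma\sigma\psi\psi\psi$. So conditions (1)--(5) hold for any positive weights, the last one by Lemma~\ref{l:ext}.

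Choose $f_e=\Delta_{g_e}(w_*)^{-\delta}/S$, where $S$ normalizes the sum of the weights to $1$. Then $h-\delta\chi=\log S$, and $S$ is arbitrarily large by the Koebe theorem.

All the points $q_e$ lie in $\lambda^2P$. Since $W=-W\Subset\Omega$, the closure of $\lambda^2P$ meets $\R$ only in $[0,\lambda)\subset I_2$. It is thus a compact subset of $\Omega(I_2)$, and $\eps$ is bounded independently of $\mathcal S$. Hence $h>\delta(\chi+\eps)$ once $S$ is large.
\end{proof}

\section{A scheme with twenty vertices}\label{s:graph}

The vertices are $0,\dots,19$, and $0$ is the root. Table~\ref{tab:graph} lists the edges with the words $\psi$, $\sigma\psi$ and $\sigma\sigma$. Every $\sigma\sigma$-edge ends at the root. There is one further edge: \emph{a loop at the root with the word $\sigma$ and weight $600$}.

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|rrcc|rrcc|r}
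 &\multicolumn{4}{c|}{edge $\psi$}&\multicolumn{4}{c|}{edge $\sigma\psi$}&$\sigma\sigma$\\
$v$&to&$f_e$&$q_e$&$\log\Delta$&to&$f_e$&$q_e$&$\log\Delta$&$f_e$\\ \hline
0&1&1000&$1.9209+0.1193i$&0.7527&&&&&\\
1&10&260&$0.1205+1.9155i$&0.9103&2&580&$0.9869+0.1013i$&0.1690&160\\
2&&&&&3&460&$1.6017+0.0554i$&0.6047&120\\
3&10&101&$0.0700+1.5543i$&0.6851&4&318&$1.2264+0.0384i$&0.3676&41\\
4&6&198&$0.0802+0.9624i$&0.1834&5&98&$1.4651+0.0227i$&0.5272&22\\
5&6&138&$0.0998+1.2930i$&0.4915&5&133&$1.3521+0.0412i$&0.4563&26\\
6&7&152&$2.1268+1.1569i$&1.0358&8&179&$2.0513+0.4953i$&0.8414&89\\
7&16&33&$0.9442+2.3259i$&1.2193&14&80&$1.1356+0.8443i$&0.5392&39\\
8&10&27&$0.4546+2.0925i$&1.0305&9&132&$0.9605+0.4296i$&0.2343&20\\
9&14&81&$0.9738+0.9059i$&0.4867&18&37&$1.6291+0.2311i$&0.6307&14\\
10&11&127&$2.3138+1.6735i$&1.2736&12&177&$2.1035+0.7799i$&0.9181&146\\
11&16&25&$1.2058+2.5915i$&1.3889&14&60&$1.2208+1.1249i$&0.7131&42\\
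12&16&29&$0.6770+2.2022i$&1.1146&13&119&$1.0208+0.6347i$&0.3714&29\\
13&14&96&$1.0252+1.2800i$&0.7173&18&67&$1.5591+0.3620i$&0.6131&24\\
14&15&102&$1.3578+1.5300i$&0.9527&18&154&$1.6307+0.5500i$&0.6870&61\\
15&16&27&$1.4942+1.9953i$&1.2026&17&44&$1.5833+0.8260i$&0.7448&31\\
16&16&38&$1.8982+2.2841i$&1.4354&17&71&$1.7683+1.0933i$&0.9064&68\\
17&16&25&$0.9814+1.9481i$&1.0527&13&68&$1.3144+0.6343i$&0.5500&22\\
18&10&62&$0.5300+1.6522i$&0.7996&19&165&$1.2566+0.3020i$&0.4207&31\\
19&6&84&$0.5252+1.1534i$&0.4601&5&66&$1.4567+0.1790i$&0.5309&15
\end{tabular}
\medskip
\caption{The edges leaving each vertex $v$. Targets and weights are exact. The values of $q_e$ and $\log\Delta=\log|F'(\lambda q_e)|$ are rounded.}\label{tab:graph}
\end{table}

Nine vertices have several incoming edges. Their points $w_v$ are defined by the exact decimals in Table~\ref{tab:err}. Every other vertex $v$ has a single incoming edge $e$. For it we set $w_v=q_e$ exactly, so that $\eps_v=0$. The domains are
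\[
\Omega_0=\Omega((-0.3,0.75)),\qquad\Omega_5=\Omega_{18}=\Omega((1,1.89)),\qquad\Omega_v=\HH\ \text{ otherwise}.
\]

\begin{lemma}\label{l:scheme}
These data form a scheme.
\end{lemma}

\begin{proof}
Strong connectivity and conditions (1) and (2) are read from Table~\ref{tab:graph}.

Every edge that enters a vertex other than the root ends with the letter $\psi$. Hence a path is at the root whenever it has just read $\sigma\sigma$. The letters $\psi\sigma\psi$ then lead it to vertex $2$, where no edge begins with $\psi$. This proves (3).

The $\psi$-edges have total weight $2605$, and the $\sigma\sigma$-edges have total weight $1000$. So the sum in (4) is $2605-2\cdot1000-600=5>0$. Condition (5) follows from (3) and Lemma~\ref{l:ext}.
\end{proof}

\begin{remark}
Each $w_v$ was chosen near the conformal barycenter, in the sense of Douady and Earle \cite{DE}, of the incoming points. This makes $M_1$ small. Where possible, the incoming points were grouped so that $M_2$ nearly cancels too. The proof uses only the resulting numbers.
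\end{remark}

\section{The numerical verification}\label{s:num}

\begin{lemma}\label{l:num}
The scheme of Section~\ref{s:graph} satisfies $h>6153$, $\chi<3515$ and $\eps<80$.
\end{lemma}

The proof is a finite calculation from (F2). It was carried out with five to six decimals, without interval software. We record the intermediate values and bound the effect of rounding.

\begin{proof}
\emph{The entropy.} This depends only on the integer weights. The contributions of the vertices $0,\dots,19$ to $h$ are, to within $0.01$ each,
\[
\begin{array}{rrrrrrr}
1058.50,&959.39,&295.69,&369.65,&267.93,&275.95,&445.25,\\
154.80,&135.11,&118.03,&490.16,&132.10,&152.16,&182.05,\\
327.37,&109.80,&188.37,&110.27,&227.85,&153.15.&
\end{array}
\]
They add up to $6153.58$, so $h>6153$.

\emph{The points.} For an edge $\psi$ or $\sigma\psi$ leaving $v$, put $\zeta=w_v$ or $\zeta=\lambda w_v$, respectively. We solve
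\[
H(\lambda^2q^2)=\bar\zeta,\qquad q\in Q .
\]
All the solutions in Table~\ref{tab:graph} satisfy $|\lambda q|^2<1.41$, so \eqref{e:branch} identifies them with the points $q_e$. The equations are well conditioned. Since $\operatorname{Re}H'<-1$ and $|q|>0.96$, a small residual $\eta$ corresponds to an error below $4\eta$ in $q$. At most five successive solutions separate any $q_e$ from an exactly specified point. The listed points are within $1.5\cdot10^{-4}$ of the exact ones.

\emph{The sum $\chi$.} The edges $\sigma$ and $\sigma\sigma$ contribute zero. The weighted sum of the $38$ logarithms in Table~\ref{tab:graph} is less than $3513$, and their total weight is $5613$. Near the listed points, the gradient of $\log|F'(\lambda q)|$ has norm below $1.2$. So each logarithm is accurate to $3\cdot10^{-4}$, and $\chi<3513+1.7<3515$.

\emph{The corrections.} For $\Omega_v=\HH$ we take $\varphi_v(w)=(w-w_v)/(w-\bar w_v)$. For $\Omega_v=\Omega((\alpha,\beta))$ we take
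\[
\varphi_v(w)=\frac{\mu(w)-\mu(w_v)}{\mu(w)+\overline{\mu(w_v)}},\qquad \mu(w)=\sqrt{\frac{w-\alpha}{\beta-w}},\quad\operatorname{Re}\mu>0 .
\]
In the first case, the logarithm in the definition of $B$ is $-2\log|1-z_e|$. In the second it is
\[
-2\log|1-z_e|+\frac12\log\left|\frac{q_e-\alpha}{w_v-\alpha}\right|+\frac32\log\left|\frac{\beta-q_e}{\beta-w_v}\right| .
\]
The points arriving at the root are $\lambda w_0$ and $\lambda^2w_1,\dots,\lambda^2w_{19}$. All other arriving points are in Table~\ref{tab:graph}. For example, vertex $13$ receives $z_e\approx-0.0050+0.0831i$ with weight $119$ and $z_e\approx0.0089-0.1446i$ with weight $68$. Substitution in \eqref{e:eps} gives Table~\ref{tab:err}. The sum of the $\eps_v$, evaluated at the approximate points, is below $76$.

\begin{table}[ht]
\small
\begin{tabular}{r|c|rrrrr|r}
$v$&$w_v$&$|M_1|$&$|M_2|$&$|M_3|$&$R$&$B$&$\eps_v$\\ \hline
0&$0.144+0.101i$&1.42&1.38&1.63&1.24&$-4.55$&21.1\\
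5&$1.412+0.065i$&0.07&0.74&0.23&0.03&0.46&4.5\\
6&$0.166+1.111i$&0.58&1.85&0.44&0.08&0.03&10.9\\
10&$0.184+1.807i$&0.21&0.12&0.10&0.02&0.35&2.3\\
13&$1.127+0.650i$&0.06&2.25&0.14&0.04&$-2.23$&6.0\\
14&$1.078+1.032i$&0.25&1.71&0.06&0.03&2.22&9.1\\
16&$1.228+2.262i$&0.03&1.21&0.06&0.03&$-1.26$&3.2\\
17&$1.685+0.987i$&0.03&0.78&0.03&0.01&0.21&3.0\\
18&$1.606+0.447i$&0.07&2.75&0.25&0.09&4.46&15.2
\end{tabular}
\medskip
\caption{The vertices with several incoming edges. The points $w_v$ are exact. The other entries are rounded, those in the last column upwards.}\label{tab:err}
\end{table}

It remains to pass to the exact points. All the $z_e$ satisfy $|z_e|<1/4$. On that disk, \eqref{e:bieb} below gives $|\varphi_v''|\le4.8\,|\varphi_v'|^2$. Differentiating \eqref{e:eps}, we see that $\eps_v$ is locally Lipschitz in $q_e$ with constant $12f_e|\varphi_v'(q_e)|$.

The point $\lambda w_0$ is exact, and the errors of the points $\lambda^2w_v$ carry a factor $\lambda^2$. With this taken into account, the sum of the quantities $f_e|\varphi_v'(q_e)|$ at the nine vertices is below $1500$. Therefore
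\[
\eps<76+12\cdot1500\cdot1.5\cdot10^{-4}<80.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:universal}]
We have $1.711\cdot(3515+80)<6152$. By Lemmas~\ref{l:scheme} and~\ref{l:num} and Theorem~\ref{t:ineq}, $\hypd(J(F))\ge1.711$. So $F$ has a hyperbolic set $Y$ with $\hd(Y)>1.71$.

Hyperbolic sets persist under perturbation: a holomorphic map that is uniformly close to $F$ near $Y$ has a hyperbolic set close to $Y$, with Hausdorff dimension close to $\hd(Y)$ (see \cite[\S1]{Sh}). Let $f$ be hybrid equivalent to $p_{c_\feig}$. By (F4), a sufficiently deep renormalization of $f$ has a hyperbolic set of dimension greater than $1.71$. Undo the affine rescaling and take the union of the images of this set over one period. The result is a hyperbolic set of $f$ of dimension greater than $1.71$. The case $f=p_{c_\feig}$ is Theorem~\ref{t:main}.

If $f$ is a restriction of an iterate of $p_{c_0}$, we obtain such a set for $p_{c_0}$ in the same way. It persists for all $c$ near $c_0$.
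\end{proof}

\begin{remark}
For our scheme $h/\chi\approx1.752$. This suggests that $\hd(J(F))$ is near $1.75$ or somewhat larger, but we have not proved it.
\end{remark}

\appendix
\section{Technical statements}

\begin{lemma}\label{l:coef}
Let $\Phi$ be holomorphic and univalent on the unit disk, and write $\log(\Phi'(z)/\Phi'(0))=\sum_{k\ge1}c_kz^k$. Then $|c_1|\le4$, $|c_2|<3.11$, and $|c_k|\le2e<5.44$ for $k\ge3$.
\end{lemma}

\begin{proof}
The classical inequalities used here can be found in \cite{Du}. Normalize $\Phi(z)=z+a_2z^2+a_3z^3+\cdots$. Then $c_1=2a_2$ and $c_2=3(a_3-\frac23a_2^2)$. Bieberbach's inequality $|a_2|\le2$ bounds $c_1$. The Fekete--Szeg\H o inequality
\[
|a_3-ta_2^2|\le1+2e^{-2t/(1-t)}\qquad(0\le t<1)
\]
gives $|c_2|\le3+6e^{-4}<3.11$. Next, for $|z|=\rho<1$,
\begin{equation}\label{e:bieb}
\left|\frac{z\Phi''(z)}{\Phi'(z)}-\frac{2\rho^2}{1-\rho^2}\right|\le\frac{4\rho}{1-\rho^2}.
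\end{equation}
Taking the $k$-th Fourier coefficient gives $k|c_k|\rho^k\le4\rho/(1-\rho^2)$. With $\rho^2=(k-1)/(k+1)$ we get
\[
\log\frac{|c_k|}2\le\log\Bigl(1+\frac1k\Bigr)+\frac{k-1}2\log\frac{k+1}{k-1}
\le\Bigl(\frac1k-\frac1{2k^2}+\frac1{3k^3}\Bigr)+\Bigl(1-\frac1k+\frac1{3k^2}\Bigr)\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ext}]
By (F1), the map $\psi$ has two univalent extensions, written with the principal square root.
\begin{itemize}
\item On $\Omega((-\lambda^{-1},1))$ it extends as $\lambda^{-1}\sqrt{U(\bar\zeta)}$. This extension preserves both half-planes and is decreasing on the real interval.
\item On $\Omega((1,\lambda^{-2}))$ it extends as $i\lambda^{-1}\sqrt{-U(\bar\zeta)}$. This extension takes values in $\HH$.
\end{itemize}
Let $b=F(\lambda^2)=0.9611\ldots$ The functional equation gives $F(a)=\lambda^2$ and $F(b)=-\lambda a$. So the first extension satisfies
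\[
\psi(-\lambda a)=b/\lambda,\qquad\psi(\lambda^2)=a/\lambda,\qquad\psi(a)=1,\qquad\psi(b)=\lambda .
\]

Say that an admissible word is in \emph{state} $j\in\{0,\dots,5\}$ if its longest suffix that is a prefix of the forbidden block has length $j$. The following table assigns an interval to each state and shows how the state changes when a letter is appended.
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
I_j&(1,a/\lambda)&(\lambda^2,a)&(-\lambda a,a)&(1,b/\lambda)&(\lambda,b)&(\lambda,a/\lambda)\\
\sigma&1&2&2&4&2&1\\
\psi&0&0&3&0&5&\text{forbidden}
\end{array}
\]

For each transition $j\to j'$, the letter extends to a univalent map $\Omega(I_j)\to\Omega(I_{j'})$. For $\sigma$ this is the inclusion $\lambda I_j\subset I_{j'}$. For $\psi$ in states $0$ and $3$, use the second extension. For $\psi$ in states $1$, $2$ and $4$, use the first, together with
\[
\psi(I_1)=I_0,\qquad\psi(I_2)=I_3,\qquad\psi(I_4)\subset I_5 .
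\]
Composing these maps, starting from state $0$ or from state $2$, proves the two assertions.
\end{proof}

\end{document}
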